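\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Continuity of the Hessian for Monge--Amp\`ere and fully nonlinear equations with data in endpoint Besov spaces}
\author{Claude}
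\date{Autonomous unpublished manuscript}
\maketitle
\noindent\hrulefill

{\bf Abstract:} The Poisson equation has $C^2$ solutions when the datum lies in the Besov space $B^0_{\infty,1}$, which is much larger than the Dini class. We determine the nonlinear elliptic equations for which this remains true. We prove that strictly convex solutions of the Monge--Amp\`ere equation with positive $B^0_{\infty,1}$ densities are $C^2$, without any smallness assumption. In particular, the optimal transport map between such densities is $C^1$ when the target is convex. We then show that a smooth elliptic operator has this endpoint property if and only if it is a null Lagrangian. More precisely, if the dyadic blocks of the datum are majorized by a slowly varying sequence $(a_j)$, the exact condition for $C^2$ regularity is $\sum a_j<\infty$ for null Lagrangians, and $\sum(a_j+ja_j^2)<\infty$ for every other operator.

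{\bf Keywords:} Monge--Amp\`ere equation, Optimal transport, Schauder estimates, Besov spaces, Null Lagrangians

{\bf MSC (2020):} 35J96; 35J60; 35B65; 49Q22; 42B37

\noindent\hrulefill

\section{Introduction}

Let $n\ge2$ and let $\Sym$ be the space of symmetric $n\times n$ matrices. We study the interior continuity of $D^2u$ for the Monge--Amp\`ere equation
\begin{equation}\tag{MA}
g(\na u)\det D^2u=f,
\end{equation}
which governs the optimal transport of a density $f$ to a density $g$, and for the fully nonlinear elliptic equation
\begin{equation}\tag{FN}
F(D^2u)=f.
\end{equation}
A convex function $u$ is an Alexandrov solution of (MA) if $\int_{\partial u(E)}g=\int_Ef$ for every Borel subset $E$ of its domain.

\subsection{Known $C^2$ regularity results}
Caffarelli \cite{C1} proved that strictly convex solutions of $\det D^2u=f>0$ are in $W^{2,p}_\loc$ for all $p<\infty$ when $f$ is continuous, and in $C^{2,\alpha}_\loc$ when $f\in C^\alpha$. Continuity of $f$ does not give $C^2$ regularity. The standard sufficient condition is Dini continuity, that is, $\int_0^1\omega(r)\,dr/r<\infty$ for the modulus of continuity $\omega$.

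\begin{theorem}[see \cite{W,JW,LTW}]
If $f$ and $g$ are positive and Dini continuous, then strictly convex Alexandrov solutions of {\rm(MA)} are $C^2$.
\end{theorem}

Refined estimates in terms of $\omega$ are given in \cite{CO}, and Huang \cite{H} estimated the mean oscillation of $D^2u$. For uniformly elliptic equations, $\omega$ may be replaced by a mean oscillation. See Dong--Kim \cite{DK} for linear equations. For (FN) one has the following result.

\begin{theorem}[see \cite{K,CH,DL}]
Let $F$ be concave and uniformly elliptic. If the $L^n$ mean oscillation of $f$ satisfies the Dini condition, then viscosity solutions of {\rm(FN)} are $C^2$.
\end{theorem}

These hypotheses measure the size of the oscillation of $f$ and ignore cancellation. The Laplacian needs much less. If $\De u=f$ and
\[
\|f\|_{B^0_{\infty,1}}=\sum_{j\ge0}\|\De_jf\|_{L^\infty}<\infty,
\]
where $\De_j$ are the Littlewood--Paley blocks, then $u\in C^2$. The space $B^0_{\infty,1}$ contains the bounded functions of Dini mean oscillation, the critical spaces $B^{n/p}_{p,1}$ and the Wiener algebra. To see the gap, take unit vectors $\xi_j$ and the series $\sum_{j\ge1}j^{-s}\cos(2^j\xi_j\cdot x)$. It belongs to $B^0_{\infty,1}$ for all $s>1$, but it has Dini mean oscillation only for $s>3/2$.

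The linear argument does not extend by perturbation, because $B^0_{\infty,1}$ is not an algebra. This leaves the following problem, which to our knowledge has been open for both (MA) and (FN).

\medskip
\emph{Does $f\in B^0_{\infty,1}$ imply $u\in C^2$? If it does not, what is the exact condition on the blocks $\De_jf$?}

\subsection{New Results}
For the Monge--Amp\`ere equation the answer is positive.

\begin{theorem}\label{tA}
Let $\Omega,\Omega'\subset\R^n$ be open, with $\Omega$ convex, and let $f\in B^0_{\infty,1,\loc}(\Omega)$ and $g\in B^0_{\infty,1,\loc}(\Omega')$ be positive. If $u$ is a strictly convex Alexandrov solution of {\rm(MA)} in $\Omega$ with $\partial u(\Omega)\subset\Omega'$, then
\[
u\in B^2_{\infty,1,\loc}(\Omega)\subset C^2(\Omega).
\]
\end{theorem}

\begin{corollary}\label{cA}
Let $f,g$ be probability densities on bounded open sets $\Omega,\Omega'$, bounded above and below by positive constants and locally in $B^0_{\infty,1}$. If $\Omega'$ is convex, the optimal transport map for the quadratic cost is a $C^1$ diffeomorphism of $\Omega$ onto its image.
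\end{corollary}

For general operators the answer depends on their structure. Let $U\subset\Sym$ be open and convex, and let $F\in C^\infty(U)$ be elliptic, meaning that $F'(M)$ is positive definite for all $M\in U$. We call $F$ a \emph{null Lagrangian} if
\begin{equation}\label{null}
F''(M)[\xi\otimes\xi,\xi\otimes\xi]=0\qquad\text{for all }M\in U,\ \xi\in\R^n.
\end{equation}
Linear combinations of minors, such as the determinant and the $k$-Hessians, satisfy \eqref{null}; see \cite{BCO} for the general theory.

As in \cite{Tao}, an \emph{envelope} is a positive sequence $a=(a_j)_{j\ge0}$ with $2^{-1/2}\le a_{j+1}/a_j\le2^{1/2}$. We set
\[
\Lambda_a=\Big\{f\in L^\infty(\R^n):\ \sup_{j\ge0}a_j^{-1}\|\De_jf\|_{L^\infty}<\infty\Big\}.
\]
The space $B^0_{\infty,1}$ is the union of the $\Lambda_a$ over all summable envelopes, as one sees by taking $a_j=\sum_i2^{-|i-j|/2}\|\De_if\|_{L^\infty}$.

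\begin{definition}
An envelope $a$ is admissible for $F$ if for each $M_0\in U$ there is $\ep>0$ with the following property. Every $u\in W^{2,\infty}(B_1)$ that satisfies $|D^2u-M_0|\le\ep$ and {\rm(FN)} a.e.\ in $B_1$, for some $f\in\Lambda_a$, belongs to $C^2(B_1)$.
\end{definition}

\begin{theorem}\label{tB}
Let $F\in C^\infty(U)$ be elliptic and let $a$ be an envelope.
\begin{itemize}
\item[\rm(i)] If $F$ is a null Lagrangian, then $a$ is admissible if and only if $\sum_ja_j<\infty$.
\item[\rm(ii)] Otherwise, $a$ is admissible if and only if $\sum_j(a_j+ja_j^2)<\infty$.
\end{itemize}
\end{theorem}

For concave operators, no assumption on the Hessian is needed.

\begin{corollary}\label{cB}
Let $F\in C^\infty(\Sym)$ be concave, uniformly elliptic and not affine, with $F''$ bounded. All viscosity solutions of {\rm(FN)} in $B_1$ with continuous $f\in\Lambda_a$ are $C^2$ if and only if $\sum_j(a_j+ja_j^2)<\infty$.
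\end{corollary}

\begin{remark}
The envelope $a_j=\sum_{m\ge1}m^{-2}2^{-|j-m^4|/2}$ is summable, while $\sum ja_j^2=\infty$. Hence $B^0_{\infty,1}$ data give $C^2$ solutions only for null Lagrangians. For instance, there is a uniformly convex $u\notin C^2$ with $\log\det D^2u\in B^0_{\infty,1}$. Theorem \ref{tB}(i) also shows that $B^0_{\infty,1}$ cannot be replaced in Theorem \ref{tA} by $B^0_{\infty,q}$ with $q>1$, even for continuous $f$.
\end{remark}

\begin{remark}
Table \ref{tab} summarizes the classification. All our results are interior, and we do not treat non-smooth operators such as Pucci's.
\end{remark}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}\hline
Operator & Exact condition for $C^2$ & Reference\\\hline
Laplacian & $\sum a_j<\infty$ & classical\\\hline
Monge--Amp\`ere & $\sum a_j<\infty$ & Theorems \ref{tA} and \ref{tB}(i)\\\hline
Null Lagrangians & $\sum a_j<\infty$ & Theorem \ref{tB}(i)\\\hline
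All other smooth elliptic $F$ & $\sum(a_j+ja_j^2)<\infty$ & Theorem \ref{tB}(ii), Corollary \ref{cB}\\\hline
\end{tabular}
\caption{$C^2$ regularity for data in $\Lambda_a$}\label{tab}
\end{table}

\subsection{Main Ideas}
Suppose that $D^2u-M_0\approx a_j\chi(x)\cos(2^j\xi\cdot x)\,\xi\otimes\xi$. The quadratic term of $F$ then has the non-oscillating part
\[
\tfrac14F''(M_0)[\xi\otimes\xi,\xi\otimes\xi]\,a_j^2\chi^2 .
\]
Let $\chi$ be a sum of about $j/4$ bumps on disjoint dyadic shells. Then $\chi$ is bounded, but a singular integral of $\chi^2$ has size $j$ at the origin. So this wave moves the Hessian by about $ja_j^2$, unless \eqref{null} holds. Modulating a wave by separated bumps of many scales, and isolating the second Picard iterate, are techniques from ill-posedness for the Navier--Stokes equations; see Bourgain--Pavlovi\'c \cite{BP}, B.~Wang \cite{BW} and Li--Yu--Zhu \cite{LYZ}. For linear equations, a square-Dini condition on the coefficients plays a related role in the work of Maz'ya--McOwen \cite{MM}.

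Under \eqref{null} the equation has divergence form, and a Campanato iteration only needs $f$ in a negative norm. Measuring the densities in such a weak sense is an idea of Goldman--Huesmann--Otto \cite{GHO}, whose harmonic approximation theorem is the closest earlier result to Proposition \ref{pstep} below.

The remaining difficulty in Theorem \ref{tA} is that the iteration starts in a section of $u$ whose eccentricity $K$ is not controlled. Unlike a modulus of continuity, a negative norm deteriorates when this section is normalized. We show that the total loss is only a factor $1+\log K$. Since the iteration increases $\log K$ by at most a multiple of the sum of the errors, this loss can be absorbed.

\section{Preliminaries}
Fix a radial $\varphi\in C_c^\infty(B_{4/3})$ equal to $1$ on $B_{3/4}$. Put $S_j=\varphi(2^{-j}D)$, $\De_0=S_0$ and $\De_j=S_j-S_{j-1}$ for $j\ge1$. The norm of $B^s_{\infty,1}$ is $\sum_j2^{js}\|\De_jf\|_\infty$. We use Bernstein's inequalities freely \cite{BCD}. For a matrix $T$, $|T|$ is the operator norm. A \emph{quadratic} is a polynomial of degree at most two.

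\begin{lemma}\label{lcamp}
Let $u\in W^{1,2}(B_{2\rho})$, $r_k=\theta^kr_0$ with $0<\theta<1$ and $r_0\le\rho$, and $\sum d_k<\infty$. Suppose that for all $x\in B_\rho$ and $k\ge0$ there is a quadratic $P_{x,k}$ with
\[
\Big(\fint_{B_{r_k}(x)}|\na(u-P_{x,k})|^2\Big)^{1/2}\le r_kd_k .
\]
Then $u\in C^2(B_\rho)\cap B^2_{\infty,1,\loc}(B_\rho)$.
\end{lemma}
{\bf Proof.} We have $|D^2P_{x,k+1}-D^2P_{x,k}|\lesssim d_k+d_{k+1}$. The mollification of $D^2u$ at scale $r_k$ differs at $x$ from $D^2P_{x,k}$ by $O(d_k)$. So these mollifications converge uniformly, and $u\in C^2$. Let $\zeta\in C_c^\infty(B_\rho)$. By Poincar\'e's inequality and Taylor's formula, $\zeta u$ is within $Cr_k^2(d_k+r_k)$ of a quadratic, in $L^2$ mean, on each ball of radius $r_k$. The description of Besov spaces by local oscillations \cite[Section 3.5]{Tr} gives $\zeta u\in B^2_{\infty,1}$.
\medskip

The \emph{weak oscillation} of a continuous function $f$ on a ball $B$ is
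\[
\eta_B(f)=\inf\big\{\|f_0\|_{L^\infty(B)}+\|H\|_{L^\infty(B)}:\ f=c+f_0+\Div H,\ c\in\R,\ H\in C^1(B)\big\}.
\]
Clearly $\eta_B(f)\le\osc_Bf$.

\begin{lemma}\label{lweak}
Let $f\in B^0_{\infty,1}$, $x\in\R^n$, $B\subset B_5$, and let $T$ be an invertible matrix with $|T|\le1$. Then
\[
\eta_B\big(f(x+T\,\cdot)\big)\lesssim\sum_{j\ge0}\sigma_j(T)\|\De_jf\|_\infty,\qquad
\sigma_j(T):=\min\{1,\ 2^j|T|,\ 2^{-j}|T^{-1}|\}.
\]
\end{lemma}
{\bf Proof.} The function $y\mapsto\De_jf(x+Ty)$ is bounded by $\|\De_jf\|_\infty$, and its oscillation on $B$ is at most $C2^j|T|\|\De_jf\|_\infty$. For $j\ge1$ it is also the divergence of $T^{-1}(\na\De^{-1}\De_jf)(x+Ty)$, which is bounded by $C2^{-j}|T^{-1}|\|\De_jf\|_\infty$. Use the best of the three descriptions for each $j$; the third is never needed for $j=0$. The resulting series of vector fields converges in $C^1$.
\medskip

Let $X\subset B^0_{\infty,1}$ be the Banach space with norm
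\[
\|W\|_X=\sum_j\|\De_jW\|_\infty+\Big(\sum_j(j+1)\|\De_jW\|^2_\infty\Big)^{1/2}.
\]
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lX}
{\rm(i)} Let $W\in X$ and $p<\infty$, and let $\omega(r)$ be the supremum of the $L^p$ mean oscillations of $W$ over balls of radius $r$. Then $\sum_{j\ge0}\omega(2^{-j})^2\lesssim\|W\|_X^2$.

{\rm(ii)} $X$ is an algebra. If $\Phi$ is smooth and $\|W\|_X\le1$, with $W$ possibly vector-valued, then $\|\Phi(W)\|_X\le C_\Phi$.
\end{lemma}

\begin{lemma}\label{lW2p}
For $p<\infty$ and $\tau>0$ there is $\delta>0$ with the following property. If $u$ is a convex Alexandrov solution of $\det D^2u=h$ in $B_3$, and $|h-1|+|u-\frac12|y|^2|\le\delta$ there, then $\|D^2u-I\|_{L^p(B_2)}\le\tau$.
\end{lemma}

\section{Proof of Theorem \ref{tA}}
\subsection{Improvement of flatness}
Write $\E(u)=\|\na u-y\|_{L^2(B_4)}$.

\begin{proposition}\label{pstep}
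There are $\theta\in(0,\frac1{32})$ and $\ep_0,\ep_1,C>0$, depending only on $n$, such that the following holds. Let $u\in C^1(B_4)$ be a convex Alexandrov solution of {\rm(MA)} with $f,g$ positive and continuous, and assume that
\begin{equation}\label{small}
\E(u)\le\ep_0,\qquad\osc_{B_4}\log f+\osc_{B_5}\log g\le\ep_1 .
\end{equation}
Put
\[
\eta=\frac{\eta_{B_4}(f)}{\inf_{B_4}f}+\frac{\eta_{B_5}(g)}{\inf_{B_5}g}.
\]
Then there are $M\in\Sym$ and $b\in\R^n$ with $|M-I|+|b|\le C(\E(u)+\eta)\le\frac12$ such that the function $\tilde u(y)=\theta^{-2}\big[u(\theta M^{-1/2}y)-b\cdot\theta M^{-1/2}y\big]$ satisfies
\[
\E(\tilde u)\le\tfrac12\E(u)+C\eta\le\ep_0 .
\]
\end{proposition}
{\bf Proof.} We choose $\theta$, a number $\tau\in(0,1)$, $\ep_0$ and $\ep_1$ in this order. Put $v=u-\frac12|y|^2$ and $\E=\E(u)$. Note that $\eta\lesssim\ep_1$.

{\bf Step 1: Divergence form.} By convexity, $\na u\to y$ uniformly on $B_3$ as $\ep_0\to0$. The function $h=f/g(\na u)$ satisfies $\osc_{B_3}\log h\le\ep_1$ and $\int_{B_1}h=|\na u(B_1)|$, so it is uniformly close to $1$ on $B_3$. After subtracting a constant from $u$, Lemma \ref{lW2p} gives
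\[
\|D^2v\|_{L^{2n(n-1)}(B_2)}\le\tau .
\]
Choose decompositions $f=c+f_0+\Div H$ and $g=c'+g_0+\Div Y$ that realize the weak oscillations up to a factor $2$. Testing with a bump function shows that $c'$ is comparable to $g$. Dividing $f$ and $g$ by $c'$, we may assume that $c'=1$ and that $f_0,g_0,H,Y$ are $O(\eta)$.

Cofactor matrices of Hessians are divergence free. Hence, by mollification,
\begin{gather*}
(\Div Y)(\na u)\det D^2u=\Div\big(\cof(D^2u)\,Y(\na u)\big),\\
\det D^2u-1=\Div(A\na v),\qquad A:=\int_0^1\cof(I+sD^2v)\,ds .
\end{gather*}
Since $I+sD^2v\ge(1-s)I$, we have
\begin{equation}\label{A}
A\ge\tfrac1nI,\qquad\|A-I\|_{L^{2n}(B_2)}\lesssim\tau .
\end{equation}
The function $f_0-g_0(\na u)h$ is the divergence of a field of size $O(\eta)$ in $B_2$. Therefore (MA) becomes
\begin{equation}\label{div}
\Div(A\na v)=\kappa+\Div R\ \text{ in }B_2,\qquad\|R\|_{L^2(B_2)}\lesssim\eta,
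\end{equation}
where $\kappa=c-1$.

{\bf Step 2: Harmonic approximation.} Let $s=2n/(n+1)$, and let $w\in W^{1,s}_0(B_2)$ solve $\De w=\Div(R-(A-I)\na v)$. By \eqref{A}, H\"older's inequality and the Calder\'on--Zygmund estimate,
\[
\|\na w\|_{L^s(B_2)}\lesssim\eta+\tau\E .
\]
We have $\De(v-w)=\kappa$, so $\na(v-w)$ is harmonic. Let $P$ be the second order Taylor polynomial of $v-w$ at $0$. Then $\De P=\kappa$ and $|\na P(0)|+|D^2P|\lesssim\E+\eta$. With $\rho=16\theta$,
\begin{equation}\label{Ls}
\Big(\fint_{B_\rho}|\na(v-P)|^s\Big)^{1/s}\le C\rho^2\E+C_\rho(\eta+\tau\E).
\end{equation}

{\bf Step 3: Return to $L^2$.} Let $z$ be $v-P$ minus its mean over $B_\rho$. By \eqref{div},
\[
\Div(A\na z)=\Div R',\qquad R'=R-(A-I)\na P,\qquad\|R'\|_{L^2(B_2)}\lesssim\eta+\tau\E .
\]
Test this with $\zeta^2z$, where $\zeta$ is a cutoff between $B_{\rho/2}$ and $B_\rho$. The lower bound in \eqref{A} gives
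\[
\fint_{B_{\rho/2}}|\na z|^2\lesssim\rho^{-2}\fint_{B_\rho}|A|z^2+\fint_{B_\rho}|R'|^2 .
\]
If $\tau\le\rho^n$, then $\fint_{B_\rho}|A|^{2n}\lesssim1$. The Sobolev exponent of $s$ is $2n/(n-1)\ge4n/(2n-1)$. So H\"older's and the Sobolev--Poincar\'e inequalities bound the first term on the right by $C(\fint_{B_\rho}|\na z|^s)^{2/s}$. Hence \eqref{Ls} also holds for the $L^2$ mean over $B_{8\theta}$.

Put $M=I+D^2P$ and $b=\na P(0)$. Then
\[
\na\tilde u(y)-y=\theta^{-1}M^{-1/2}(\na z)(\theta M^{-1/2}y),
\]
and so $\E(\tilde u)\le C\theta\E+C_\theta(\eta+\tau\E)$. Choose $\theta$ and then $\tau$ so that $C\theta+C_\theta\tau\le\frac12$. Then take $\ep_0$ small and $\ep_1$ much smaller than $\ep_0$. This proves Proposition \ref{pstep}.

\subsection{Control of the eccentricity}
{\bf Proof of Theorem \ref{tA}.} The Monge--Amp\`ere measure of $u$ has locally bounded density, which is also locally bounded away from zero. Hence $u\in C^1$ by \cite{C2}, and $\det D^2u=f/g(\na u)$ is positive and continuous. Fix $x_0\in\Omega$. After multiplying by cutoffs equal to $1$ near $x_0$ and $\na u(x_0)$, we may assume that $f,g\in B^0_{\infty,1}(\R^n)$. Put $\alpha_j=\|\De_jf\|_\infty+\|\De_jg\|_\infty$.

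{\bf Step 1: The first normalization.} Normalize the sections of $u$ at $x_0$ by John's lemma, and let their height tend to zero. A subsequence of the normalized functions converges locally in $C^1$ to a solution with constant determinant and constant boundary values. This limit is smooth and uniformly convex near its interior minimum point (see \cite{Fi}). Rescaling about that point, we find $t_0>0$ and an invertible matrix $T_0$ such that
\[
u_0(y)=t_0^{-1}\big[u(x+T_0y)-\na u(x)\cdot T_0y\big]
\]
satisfies $\E(u_0)\le\ep_0/2$ when $x=x_0$.

The sections shrink to $x_0$ by strict convexity, so $|T_0|$ can be taken arbitrarily small. The same is true of $T_0^*:=t_0T_0^{-\mathsf T}$, because $\na u$ is continuous and $\na u(x_0)+T_0^*B_1\subset\na u(x_0+T_0B_3)$. By dominated convergence,
\[
\gamma:=\sum_j\alpha_j\min\{1,\ 2^j(|T_0|+|T_0^*|)\}
\]
is then as small as we wish. We do not claim any bound on $K_0=|T_0||T_0^{-1}|$.

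Once $t_0$ and $T_0$ are fixed, $u_0$ satisfies \eqref{small} for all $x$ in a small ball around $x_0$. All bounds below are uniform for $x$ in this ball. Constants denoted by $C$ depend only on $n$, $f(x_0)$ and $g(\na u(x_0))$, and not on $T_0$.

{\bf Step 2: Iteration.} In Proposition \ref{pstep}, $\tilde u$ solves (MA) with the densities $f(\theta M^{-1/2}y)/\det M$ and $g(b+\theta M^{1/2}y)$. These still satisfy \eqref{small}, so the proposition can be applied indefinitely. We obtain
\[
u_k(y)=t_k^{-1}\big[u(x+T_ky)-b_k\cdot T_ky\big],\qquad t_k=\theta^{2k}t_0,\qquad T_{k+1}=\theta T_kM_k^{-1/2}.
\]
The densities of $u_k$ are a constant multiple of $f(x+T_k\,\cdot)$, and $g(b_k+T_k^*\,\cdot)$. Here $T_k^*=t_kT_k^{-\mathsf T}$, so that $T^*_{k+1}=\theta T_k^*M_k^{1/2}$. With $\E_k=\E(u_k)$, Proposition \ref{pstep} and Lemma \ref{lweak} give
\begin{equation}\label{rec}
\E_{k+1}\le\tfrac12\E_k+C\eta_k,\qquad|M_k-I|\le C(\E_k+\eta_k),\qquad
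\eta_k\le C\sum_j\alpha_j\big(\sigma_j(T_k)+\sigma_j(T_k^*)\big).
\end{equation}

{\bf Step 3: The logarithmic bound.} Let $K_m=\max_{k\le m}|T_k||T_k^{-1}|$. We claim that
\begin{equation}\label{log}
\sum_{k=0}^m\sigma_j(T_k)\le C(1+\log K_m)\min\{1,2^j|T_0|\}.
\end{equation}
Since $|M_k^{\pm1/2}|\le2$, we have $|T_{k+1}|\le\frac12|T_k|$ and $|T_{k+1}^{-1}|\ge2|T_k^{-1}|$. If $2^j|T_0|\le1$, the sum in \eqref{log} is at most $2^{j+1}|T_0|$. In general, the indices with $2^j|T_k|\le1$ contribute at most $2$, and so do those with $2^{-j}|T_k^{-1}|\le1$. Every other index satisfies $1<2^j|T_k|<K_m$, and there are at most $1+\log_2K_m$ of these. This proves \eqref{log}.

The same bound holds for $T_k^*$, which has the same condition number as $T_k$. Summing \eqref{rec}, we obtain
\[
\sum_{k=0}^m(\E_k+\eta_k)\le C+C\gamma(1+\log K_m),
\]
and therefore
\[
\log K_{m+1}\le\log K_0+C\sum_{k=0}^m|M_k-I|\le\log K_0+C+C\gamma(1+\log K_m).
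\]
Choose $T_0$ in Step 1 so that $C\gamma\le\frac12$. Then $K_m$ is bounded independently of $m$ and $x$, and so is $\sum_k|M_k-I|$.

{\bf Step 4: Conclusion.} It follows that all singular values of $T_k$ and $T_k^*$ are comparable to $\theta^k$, with constants now depending on $T_0$ and $t_0$. By \eqref{rec},
\[
\eta_k\lesssim\sum_j\alpha_j\min\{2^j\theta^k,(2^j\theta^k)^{-1}\}.
\]
The right side does not depend on $x$ and is summable in $k$. Hence $\E_k\le d_k$ for a summable sequence $(d_k)$ independent of $x$. In the original variables this is the hypothesis of Lemma \ref{lcamp} near $x_0$, and Theorem \ref{tA} is proved.
\medskip

{\bf Proof of Corollary \ref{cA}.} By \cite{C3}, the optimal map is $\na u$, where $u$ is a $C^1$ Alexandrov solution of (MA) that is strictly convex in $\Omega$. The image $\na u(\Omega)$ is open by invariance of domain and lies in $\overline{\Omega'}$, hence in $\Omega'$. Apply Theorem \ref{tA} on balls, and use $\det D^2u>0$.

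\section{Proof of Theorem \ref{tB}}
\subsection{Sufficiency}\label{ssuf}
Let $|D^2u-M_0|\le\ep$. Fix a compact subset of $B_1$, let $x$ range over it, and let $r\le r_0$ be small. Let $P_r$ be the quadratic such that all derivatives of $u-P_r$ of order at most two have zero mean against a fixed nonnegative mollifier supported in $B_r(x)$. Then $M_r=D^2P_r$ is within $\ep$ of $M_0$. Put
\[
e(r)=\frac1r\Big(\fint_{B_r(x)}|\na(u-P_r)|^2\Big)^{1/2},\qquad
E(r)=\Big(\fint_{B_r(x)}|D^2(u-P_r)|^4\Big)^{1/4}.
\]
Up to a constant factor, each quantity is bounded by the same expression with any other quadratic in place of $P_r$.

Let $\eta(r)=\sup_x\eta_{B_1}(f(x+r\,\cdot))$, and let $\omega(r)$ be as in Lemma \ref{lX}, for $f$ and $p=2n$. Along any geometric sequence of radii, $\eta$ is summable if $f\in B^0_{\infty,1}$, by Lemma \ref{lweak}. Likewise $\omega^2$ is summable if $f\in X$.

Rescale to $x=0$ and $r=1$. Put $w=u-P_1$ and $L=F'(M_1)$. Then
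\[
L:D^2w=f-F(M_1)-R,\qquad R=F(D^2u)-F(M_1)-L:D^2w .
\]
For a constant $c$, let $w_1$ solve $L:D^2w_1=f-c-R$ in $B_1$ with zero boundary values. The components of $\na(w-w_1)$ solve the homogeneous equation. Comparing $w$ with the Taylor polynomial of $w-w_1$ gives
\[
e(\theta)\le C\theta e(1)+C_\theta\|\na w_1\|_{L^2},\qquad
E(\theta)\le C\theta E(1)+C_\theta\|D^2w_1\|_{L^4}.
\]
We choose $c$ separately for the two estimates. Since $|R|\lesssim|D^2w|^2\lesssim\ep|D^2w|$, we get
\[
\|\na w_1\|_{L^2}\lesssim\eta(1)+\|R\|_{H^{-1}}\lesssim\eta(1)+E(1)^2,\qquad
\|D^2w_1\|_{L^4}\lesssim\omega(1)+\ep E(1).
\]
Taking $\theta$ and then $\ep$ small, and scaling back, we arrive at
\begin{align}
e(\theta r)&\le\tfrac12e(r)+C\big(\eta(r)+E(r)^2\big),\label{e}\\
E(\theta r)&\le\tfrac12E(r)+C\omega(r).\label{E}
\end{align}
If $\sum(a_j+ja_j^2)<\infty$, then $f\in X$. By \eqref{E}, $\sum_k\sup_xE(\theta^kr_0)^2<\infty$. By \eqref{e}, $\sum_k\sup_xe(\theta^kr_0)<\infty$. Lemma \ref{lcamp} now gives $u\in C^2$.

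Suppose next that $F$ is a null Lagrangian and only $\sum a_j<\infty$. Differentiating \eqref{null} in $\xi_j$ gives $\sum_{i,k,l}F_{ij,kl}\,\xi_i\xi_k\xi_l=0$. The tensors $\xi\otimes\xi\otimes\xi$ span the symmetric $3$-tensors. Hence $F'(M_1+sD^2w)$ is divergence free for smooth $w$, and by mollification also for our $w$. Thus
\[
R=\Div\big((A-L)\na w\big),\qquad A=\int_0^1F'(M_1+sD^2w)\,ds,
\]
and $\|R\|_{H^{-1}}\lesssim\ep e(1)$. For small $\ep$, \eqref{e} therefore holds without the term $E(r)^2$, and again $u\in C^2$.

\subsection{Necessity of $\sum a_j<\infty$}\label{snec}
This part is a variant of the classical example for the Laplacian. Let $\sum a_j=\infty$, and fix $M_0\in U$ and $\ep>0$. The level set $\{F=F(M_0)\}$ contains a nontrivial smooth arc through $M_0$, within distance $\ep/2$ of it. Choose points $M_1,M_2,\dots$ on this arc that visit both of its ends infinitely often, with
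\[
|M_{k+1}-M_k|\le\min\{a_k,\delta\},\qquad M_{k+1}-M_k\to0 .
\]
Take $\phi\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$, and set
\[
u(x)=\tfrac12M_0x\cdot x+\tfrac12\sum_{k\ge0}\phi(2^kx)\,(M_{k+1}-M_k)x\cdot x .
\]
On the shell $2^{-k-1}\le|x|\le2^{-k}$ we have $D^2u=M_k+O(|M_{k+1}-M_k|)$. Near its outer and inner edges, $D^2u$ equals $M_k$ and $M_{k+1}$ respectively. So $|D^2u-M_0|\le\ep$ if $\delta$ is small, and $D^2u$ has no limit at $0$.

Moreover, $f=F(D^2u)=F(M_0)+\sum_kf_k$ is continuous, where $f_k$ is supported in the $k$-th shell and $|f_k|+2^{-k}|\na f_k|\lesssim a_k$. Hence $\|\De_jf_k\|_\infty\lesssim2^{-|j-k|}a_k$, and $f\in\Lambda_a$. Thus $a$ is not admissible.

\subsection{Necessity of $\sum ja_j^2<\infty$}\label{sosc}
Assume now that $\sum a_j<\infty$ and $\sum ja_j^2=\infty$, and that
\[
\kappa:=F''(M_0)[\xi\otimes\xi,\xi\otimes\xi]\ne0
\]
for some $M_0\in U$ and some unit vector $\xi$.

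\begin{proposition}\label{pblock}
There are $c,C>0$ such that the following holds for every small $\ep>0$ and all $\rho,\delta\in(0,1)$. For every large $N$ there are $N'\ge N$ and $V\in C_c^2(B_\rho)$ such that
\begin{gather*}
\|D^2V\|_\infty\le C\ep,\qquad|D^2V(0)|\ge c\ep^2,\qquad F(M_0+D^2V)=F(M_0)+q+r,\\
\|\De_iq\|_\infty\le C\sum_{j=N}^{N'}2^{-|i-j|}a_j\quad(i\ge0),\qquad\|r\|_{C^{1/2}}\le\delta .
\end{gather*}
\end{proposition}
{\bf Proof.} Below, $o(1)$ refers to $N\to\infty$ with $\ep$ and $\rho$ fixed. Put
\[
L=F'(M_0),\qquad\N(W)=F(M_0+W)-F(M_0)-L:W,\qquad G=(L:D^2-1)^{-1},\qquad\mathcal T=D^2G .
\]
We cut off $\N$ outside a neighbourhood of $0$. The symbol of $\mathcal T$ is $\zeta\otimes\zeta/(L\zeta\cdot\zeta+1)$. So $\mathcal T$ is bounded on $X$, on $B^0_{\infty,1}$ and on $L^{2n}$.

{\bf Step 1: Construction of the data.} The kernel of $\mathcal T_0=D^2(L:D^2)^{-1}$ does not vanish identically away from the origin. Hence there is a real $\psi\in C_c^\infty(\{\frac12<|x|<1\})$ with $\Gamma:=\mathcal T_0(\psi^2)(0)\ne0$. By scaling and dominated convergence,
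\begin{equation}\label{Gamma}
\mathcal T\big(\psi^2(2^k\cdot)\big)(0)\to\Gamma\qquad\text{as }k\to\infty .
\end{equation}
Choose $N'$ and numbers $0\le b_j\le a_j$, $N\le j\le N'$, with $\sum jb_j^2=\ep^2$. Then $\beta:=\sum b_j=o(1)$. Define
\[
\chi_j(x)=\sum_{j/4<k\le j/2}\psi(2^kx),\qquad
v_0=-\sum_jb_j4^{-j}\chi_j\cos(2^j\xi\cdot x),\qquad W_0=D^2v_0,\qquad q=L:W_0-v_0 .
\]
The bumps in $\chi_j$ have disjoint supports, so $|\partial^\alpha\chi_j|\lesssim2^{|\alpha|j/2}$. The function $v_0$ is supported in $B_{2^{-N/4}}\setminus\{0\}$. Lemma \ref{lpack} gives
\[
\|\De_iW_0\|_\infty+\|\De_iq\|_\infty\lesssim\sum_j2^{-|i-j|}b_j .
\]
This is the required bound for $q$. It also gives $\|W_0\|_X\lesssim\beta+\ep\lesssim\ep$ and $\|W_0\|_\infty\lesssim\beta$. Terms in which a derivative falls on $\chi_j$ gain a factor $2^{-j/2}$, so
\begin{equation}\label{W0}
\|W_0-\gamma\,\xi\otimes\xi\|_X=o(1),\qquad\gamma:=\sum_jb_j\chi_j\cos(2^j\xi\cdot x).
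\end{equation}

{\bf Step 2: The exact solution.} By Lemma \ref{lX}(ii) and Taylor's formula, on a ball of radius $C\ep$ in $X$ we have
\[
\|\N(W)-\N(W')\|_X\lesssim\ep\|W-W'\|_X,\qquad\|\N(W)-\tfrac12F''(M_0)[W,W]\|_X\lesssim\ep^3 .
\]
So the equation $W=W_0-\mathcal T\N(W)$ has a solution in this ball, by contraction, and
\begin{equation}\label{exp}
\big\|W-W_0+\tfrac12\mathcal T\big(F''(M_0)[W_0,W_0]\big)\big\|_X\lesssim\ep^3 .
\end{equation}
The function $v=v_0-G\N(W)$ is $C^2$, has $D^2v=W$, and satisfies
\begin{equation}\label{eqv}
F(M_0+D^2v)=F(M_0)+q+v .
\end{equation}

{\bf Step 3: Estimation of $W(0)$.} We have $\gamma^2=\frac12\sum_jb_j^2\chi_j^2+\gamma'$, where $\gamma'$ is a sum of constant multiples of
\[
b_ib_j\chi_i\chi_j\cos\big((2^j\pm2^i)\xi\cdot x\big),\qquad i\le j,\quad2^j\pm2^i\ne0 .
\]
Lemma \ref{lpack} gives $\|\gamma'\|_{B^0_{\infty,1}}\lesssim\beta^2$, and hence $\mathcal T\gamma'(0)=o(1)$. On the other hand, $\chi_j^2$ is a sum of $j/4+O(1)$ functions $\psi^2(2^k\cdot)$ with $k>N/4$. By \eqref{Gamma},
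\[
\mathcal T\Big(\sum_jb_j^2\chi_j^2\Big)(0)=\tfrac14\ep^2\,\Gamma+o(1).
\]
Since $W_0(0)=0$, \eqref{W0} and \eqref{exp} yield
\[
W(0)=-\tfrac1{16}\kappa\ep^2\,\Gamma+O(\ep^3)+o(1).
\]
Thus $|W(0)|\ge c\ep^2$ when $\ep$ is small and $N$ is large.

{\bf Step 4: Localization.} Since $|\N(W)|\lesssim\ep|W|$, the Picard iterates are bounded in $L^{2n}$ by $2\|W_0\|_{L^{2n}}=o(1)$. So $\|W\|_{L^{2n}}=o(1)$, and consequently $\|v\|_{C^1}=o(1)$.

For large $N$, $q$ vanishes on $\{|x|>\rho/8\}$. By \eqref{eqv}, the difference quotients $w$ of $v$ solve $A:D^2w=w$ in $\{|x|>\rho/4\}$, with $A$ continuous and $|A-L|\lesssim\ep$. The interior $W^{2,2n}$ estimate for small perturbations of $L$, together with Sobolev's embedding, gives
\[
\|v\|_{C^{2,1/2}(\{\rho/3\le|x|\le2\rho\})}\le C_\rho\|v\|_{C^1}=o(1).
\]
Let $V=\phi(x/\rho)v$, with $\phi$ as in Section \ref{snec}, and define $r$ by the equation in the statement. Then $r=v$ on $B_{3\rho/4}$, and $r=F(M_0+D^2V)-F(M_0)$ on $\{|x|>\rho/3\}$. So $\|r\|_{C^{1/2}}=o(1)$. The bounds on $D^2V$ follow from those on $W$. This proves Proposition \ref{pblock}.
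\medskip

{\bf Proof of Theorem \ref{tB}.} By Sections \ref{ssuf} and \ref{snec}, it remains to show that $a$ is not admissible in the present case. Fix a small $\ep$. For $m\ge1$, apply Proposition \ref{pblock} with $\rho=2^{-m-3}$ and $\delta=2^{-m}$, choosing the ranges $[N_m,N_m']$ to be disjoint. With $x_m=2^{-m}e_1$, put
\[
u(x)=\tfrac12M_0x\cdot x+\sum_mV_m(x-x_m).
\]
The supports of the summands are disjoint. So $u\in W^{2,\infty}(B_1)$, $|D^2u-M_0|\le C\ep$, and
\[
F(D^2u)=f:=F(M_0)+\sum_m(q_m+r_m)(\cdot-x_m)\quad\text{a.e.}
\]
Since $a$ is an envelope,
\[
\|\De_if\|_\infty\lesssim\sum_j2^{-|i-j|}a_j+2^{-i/2}\lesssim a_i .
\]
Thus $f\in\Lambda_a$, and $f$ is continuous. But $D^2u=M_0$ on the half-space $\{x\cdot e_1<0\}$, whereas $|D^2u(x_m)-M_0|\ge c\ep^2$ for all $m$. Hence $u\notin C^2(B_1)$. As $\ep$ is arbitrarily small, Theorem \ref{tB} follows.
\medskip

{\bf Proof of Corollary \ref{cB}.} The form $F''(M)$ is semidefinite, and the matrices $\xi\otimes\xi$ span $\Sym$. So \eqref{null} would force $F$ to be affine. The examples above are $W^{2,\infty}$ solutions with continuous data, hence viscosity solutions. This proves necessity.

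Conversely, let $f\in X$. Then $u\in W^{2,2n}_\loc$ by \cite[Theorem 7.1]{CC}. The proof of \eqref{e} used only uniform ellipticity and $|R|\lesssim|D^2w|^2$, so \eqref{e} still holds. It remains to bound $E$, and we argue as in \cite{CH}.

Let $\mathcal D(r)=r^{-2}\|u-P\|_{L^\infty(B_r(x))}$, where $P$ is the best quadratic approximation of $u$ on this ball. Let $c$ be the mean of $f$ there, and solve $F(D^2h)=c$ in $B_r(x)$ with $h=u$ on the boundary. The Alexandrov--Bakelman--Pucci estimate gives $|u-h|\lesssim r^2\omega(r)$. Comparing $h-P$ with paraboloids gives $|c-F(D^2P)|\lesssim\mathcal D(r)+\omega(r)$. The Evans--Krylov estimate for $h-P$ and the $W^{2,2n}$ estimate for $u-P$ \cite[Theorems 6.6 and 7.1]{CC} then yield, for some $\alpha>0$,
\[
\mathcal D(\theta r)\le C\theta^\alpha\mathcal D(r)+C_\theta\,\omega(r),\qquad E(r/2)\lesssim\mathcal D(r)+\omega(r).
\]
So $\sup_xE^2$ is summable along geometric sequences of radii. We conclude by \eqref{e} and Lemma \ref{lcamp}.

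\section{Appendix}
\begin{lemma}\label{lpack}
Suppose that $\|\partial^\alpha A\|_\infty\le2^{|\alpha|j/2}$ for $|\alpha|\le2$, and that $2^{j-1}\le|\zeta|\le2^{j+1}$. Then $\|\De_i(A\,e^{\mathrm i\zeta\cdot x})\|_\infty\lesssim2^{-|i-j|}$ for all $i\ge0$.
\end{lemma}
{\bf Proof.} The function is bounded by $1$ and its gradient is $O(2^j)$, which settles the case $i\ge j$. For $i<j$, integrate by parts twice against $e^{\mathrm i\zeta\cdot y}$ in the convolution defining $\De_i$. This gives the bound $C4^{-j}(2^i+2^{j/2})^2\lesssim2^{i-j}$.
\medskip

{\bf Proof of Lemma \ref{lX}.} Put $\alpha_i=\|\De_iW\|_\infty$ and $h_j=\sum_i\min\{1,2^{i-j}\}\alpha_i^2$. The sequence $h_j$ is nonincreasing, and $\sum_jh_j\lesssim\|W\|_X^2$. We claim that
\begin{equation}\label{osc}
\fint_{B(x,\lambda2^{-j})}|W-S_jW(x)|^2\lesssim\lambda^2h_j\qquad(\lambda\ge1).
\end{equation}
For the low frequencies, use $\|\na S_jW\|_\infty\lesssim\sum_{i\le j}2^i\alpha_i\lesssim2^jh_j^{1/2}$. For the high frequencies, take a Schwartz function $\vartheta$ with $|\vartheta|\ge1$ on $B_1$ and with spectrum in $B_{1/8}$. The functions $\vartheta(2^j(\cdot-z))\De_iW$, $i>j$, have boundedly overlapping spectra. By Plancherel's theorem,
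\[
\fint_{B(z,2^{-j})}|W-S_jW|^2\lesssim\sum_{i>j}\alpha_i^2\qquad\text{for every }z .
\]
Covering the large ball by such balls proves \eqref{osc}. Since $h_j$ is nonincreasing, the John--Nirenberg inequality gives $\omega(2^{-j})^2\lesssim h_j$, which is (i).

For (ii), let $j\ge1$ and expand $\Phi$ to first order at $m=S_jW(x)$. The kernel of $\De_j$ has mean zero and decays rapidly, so \eqref{osc} gives
\[
\De_j\Phi(W)(x)=\Phi'(m)\De_jW(x)+O(h_j).
\]
By monotonicity, $\sum(j+1)h_j^2\le(\sum h_j)^2$. Hence $\|\Phi(W)\|_X\le C_\Phi$. The algebra property follows by homogeneity from the case $\Phi(W_1,W_2)=W_1W_2$.
\medskip

{\bf Proof of Lemma \ref{lW2p}.} For small $\delta$, the section $\{u<4\}$ lies between $B_{2.7}$ and $B_{2.9}$. Caffarelli's interior estimate \cite{C1} then bounds $\|D^2u\|_{L^{2p}(B_2)}$ by a constant depending only on $n$ and $p$.

Consider a sequence of solutions with $\delta\to0$. Then $\na u\to y$ uniformly on $\overline{B_2}$, so $\int_{B_2}\De u\to n|B_2|$. Since $\De u\ge nh^{1/n}$ a.e., it follows that $\De u\to n$ in $L^1(B_2)$. Also $\det D^2u\to1$. The equality case of the arithmetic--geometric mean inequality gives $D^2u\to I$ in measure. The $L^{2p}$ bound upgrades this to convergence in $L^p(B_2)$.

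\end{document}
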